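\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Metastability in a Ring of Bistable Diffusions:\\
Critical Configurations for All Coupling Strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a ring of $N$ bistable particles with nearest-neighbour coupling
and weak noise, in the whole range between zero coupling and the
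synchronisation threshold. For every odd $N$, we prove the conjecture of
Berglund, Fernandez and Gentz that exactly $4N$ saddles are created at the
threshold. We show that these saddles undergo no further bifurcation, and
that those of index $1$ are the critical configurations for the transition
between synchronised states at every coupling below the threshold. For even
$N$ and all but finitely many couplings in this range, the critical
configurations form one symmetry orbit of saddles, with equally many
particles in each well. The proofs combine a count of complex stationary
points with monotonicity and rearrangement arguments.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.}
37L60, 60H10 (primary), 37G40, 37C65 (secondary)}

\section{Introduction}

Under weak noise, a gradient system passes from one potential well to another
over the lowest available pass. In a lattice of bistable units, this pass is
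easy to locate in two extreme cases. At strong coupling all units cross
together, while at very weak coupling they cross one at a time. In between,
the transition proceeds by the growth of a droplet, whose two interfaces
attract each other and may be pinned by the lattice. Both effects can be
extremely small, and the outcome of their competition is hard to decide by
perturbation theory.

Berglund, Fernandez and Gentz~\cite{BFG1} posed this problem for a ring of
$N$ particles in a quartic double well. They found the threshold $\gamma_1$
of the coupling $\gamma$ above which the ring synchronises, and studied an
unspecified interval $(\gamma_1-\delta(N),\gamma_1)$ below it. For even $N$
they determined all stationary points there. For odd $N$ they obtained
$4\ell N+3$ points for some $\ell\ge1$. They conjectured that $\ell=1$, with
the saddles of index $1$ given by the symmetric images of a particular
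configuration $A$, and checked this numerically for $N\le101$. Their second
paper~\cite{BFG2} treats couplings of order $N^2$, for $N$ large depending on
$\gamma/N^2$, and obtains the conjecture for large $N$. It also formulates
the expectation that, for odd $N$, the point $A$ never bifurcates below
$\gamma_1$ \cite[Section~2.4]{BFG2}.

Later work gave sharp asymptotics in the synchronised regime~\cite{BBM,DL}.
Stationary points continued from zero coupling are studied
in~\cite{MS,HMSS}. Interface motion near the continuum limit, and pinning at
weak coupling, are analysed in~\cite{CMS}. None of these results locates the
lowest pass for general $N$ and $\gamma$.

We treat all $N\ge3$ and the full interval $0<\gamma<\gamma_1$. For odd $N$
we prove both conjectures, and show that $A$ is always the lowest pass,
although the number of stationary points grows to $3^N$. For even $N$ the
lowest pass changes type with $\gamma$, and our description is less explicit.
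The main idea is to count the \emph{complex} stationary points whose real
part changes sign twice. A suitable combination of Brouwer degrees is a sum
of nonnegative terms, is independent of $\gamma$, and vanishes at weak
coupling. This determines the signs of the small eigenvalues without
estimating them.

Section~\ref{s:res} states the results. Section~\ref{s:sign} collects facts
on sign changes, and Section~\ref{s:count} contains the count.
Section~\ref{s:order} shows that the relevant minima and saddles are totally
ordered, and Section~\ref{s:path} identifies the lowest pass. Two lemmas
based on the uncoupled limit are proved in Appendix~\ref{s:small}.

\section{Model and Results}\label{s:res}

\subsection{Definition of the Model}

Let $N\ge3$ and $\Lambda=\Z/N\Z$. We consider the diffusion
\begin{equation}\label{sde}
dx(t)=-\nabla V(x(t))\,dt+\sigma\,dW(t)
\end{equation}
on $\R^\Lambda$, where $W$ is a standard Brownian motion and
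\[
V(x)=V_\gamma(x)=\sum_{n\in\Lambda}\Bigl(\frac{x_n^4}4-\frac{x_n^2}2\Bigr)
+\frac\gamma4\sum_{n\in\Lambda}(x_{n+1}-x_n)^2 .
\]
Write $\cS$ for the set of stationary points of $V$, and $\cS_k$ for the
nondegenerate ones of Morse index $k$. For $k\ge1$ we call the latter
\emph{$k$-saddles}, so that this term includes nondegeneracy. The eigenvalues
of the Hessian at $x$ are denoted by $\nu_0(x)\le\nu_1(x)\le\cdots$.

The origin $O$ is always stationary, and so are the global minima
$I^\pm=\pm\one$, where $\one=(1,\dots,1)$ and $V(I^\pm)=-N/4$. By
\cite[Section~2.4]{BFG1}, we have $\cS=\{O,I^+,I^-\}$ if and only if
\[
\gamma\ge\gamma_1=\frac1{1-\cos(2\pi/N)} .
\]
\emph{From now on, $0<\gamma<\gamma_1$ unless stated otherwise.}

\subsection{Symmetries and Droplets}

The potential is invariant under the group $G$ of order $4N$ generated by the
\emph{mirrors} $S_c$ and their negatives $T_c$,
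\[
(S_cx)_n=x_{c-n},\qquad (T_cx)_n=-x_{c-n},\qquad c\in\Z .
\]
A point is \emph{mirror-symmetric} if some $S_c$ fixes it. Sign changes of a
vector are counted around the ring, after deleting its zeros. A
\emph{droplet} is a stationary point with exactly two sign changes.

For each $c\in\Z$ there is a unique stationary point $D_c$ that is fixed by
$T_c$ and has the same signs as the vector
\[
s_c(n)=\sin\bigl(\pi(c-2n)/N\bigr),
\]
and it is analytic in $\gamma$ (Lemma~\ref{l:D}). If $N$ is odd, the $D_c$
form one orbit of $2N$ points, represented by
\[
A=(a_1,\dots,a_{(N-1)/2},-a_{(N-1)/2},\dots,-a_1,0),\qquad a_j>0 .
\]
If $N$ is even, they form two orbits of $N$ points. We then write $A$ for a
$D_c$ with $c$ odd (no vanishing coordinate), and $B$ for a $D_c$ with $c$
even (two vanishing coordinates). This agrees with the notation
of~\cite{BFG1}.

Our analysis rests on the following fact.

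\begin{theorem}[Symmetry of droplets]\label{t:sym}
For all $N\ge3$ and $0<\gamma<\gamma_1$, every droplet that is not
mirror-symmetric is a $1$-saddle.
\end{theorem}

\subsection{Desynchronisation Bifurcation}

The first consequence is the conjecture of \cite[Section~2.7]{BFG1}.

\begin{theorem}[Local picture, odd particle number]\label{t:local}
For every odd $N\ge3$ there is $\delta>0$ such that $|\cS|=4N+3$ for
$\gamma_1-\delta<\gamma<\gamma_1$, and
\[
\cS_0=\{I^+,I^-\},\qquad \cS_1=GA,\qquad \cS_2=GB,\qquad \cS_3=\{O\}.
\]
Here $B$ is fixed by $S_0$, and
$B_n=\frac2{\sqrt3}\sqrt{1-\gamma/\gamma_1}\,\bigl(\cos(2\pi n/N)+o(1)\bigr)$
as $\gamma\nearrow\gamma_1$.
\end{theorem}

This list cannot remain complete for all $\gamma$, since $|\cS|=3^N$ near
$\gamma=0$. The branches in it, however, can be followed all the way.

\begin{theorem}[Global branches]\label{t:global}
\leavevmode
\begin{enumerate}
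\item[(a)] Let $N$ be odd. Then $A$ is a $1$-saddle for every
$\gamma\in(0,\gamma_1)$, and $B$ extends to an analytic branch of
$2$-saddles on $(0,\gamma_1)$.
\item[(b)] Let $N$ be even. For every $\gamma\in(0,\gamma_1)$, the point $B$
is a $2$-saddle and $\nu_1(A)>0$. The only droplets satisfying
$x_{n+N/2}=-x_n$ for all $n$ are those of $GA\cup GB$.
\end{enumerate}
\end{theorem}

\subsection{Critical Configurations}

A \emph{transition path} is a continuous path from $I^-$ to $I^+$. The
communication height $H$ is the infimum, over transition paths, of the
maximum of $V$ along the path. We call an orbit $\cO$ of $G$ \emph{critical}
if it has the following two properties.
\begin{enumerate}
\item[(C1)] On some transition path, $V<V(\cO)$ at all points outside $\cO$.
\item[(C2)] For every $r>0$ there is $\eta>0$ such that $\max V\ge
V(\cO)+\eta$ on every transition path staying at distance at least $r$ from
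$\cO$.
\end{enumerate}
In that case $H=V(\cO)$, every optimal path meets $\cO$, and no other orbit
is critical. Our main result is the following.

\begin{theorem}[Critical configurations]\label{t:gate}
\leavevmode
\begin{enumerate}
\item[(a)] If $N$ is odd, then $GA$ is the critical orbit for every
$\gamma\in(0,\gamma_1)$. In particular $H=V(A)$.
\item[(b)] If $N$ is even, then for all but finitely many
$\gamma\in(0,\gamma_1)$ there is a critical orbit. It consists of
$1$-saddles with $N/2$ consecutive positive and $N/2$ consecutive negative
coordinates.
\end{enumerate}
\end{theorem}

\begin{remark}
Statement (a) is false for even $N$. There $GA$ is critical near $\gamma_1$,
but $A$ is a local minimum for small $\gamma$. It is expected
in~\cite{BFG1,BFG2} that the critical saddle loses its symmetries in exactly
two successive bifurcations. We do not prove this, and we do not locate the
exceptional couplings in (b).
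\end{remark}

\subsection{Stochastic Case}

Fix $0<r<1/2$, start~\eqref{sde} within distance $r$ of $I^-$, and let
$\tau_+$ be the first time at which the process is within distance $r$ of
$I^+$. The potential is confining, has finitely many stationary points, and
has $I^\pm$ as its global minima. Wentzell--Freidlin theory
\cite[Chapter~6]{FW} therefore gives two facts as $\sigma\to0$. First,
$\sigma^2\log\tau_+\to2(H-V(I^-))$ in probability. Second, for each
$\eta>0$, with probability tending to $1$ the process relaxes to a small
neighbourhood of $I^-$ and then stays in $\{V<H+\eta\}$ until $\tau_+$.
Completing this piece of the sample path by flow lines to $I^\pm$ and
applying (C2), we obtain the following.

\begin{cor}
Let $\cO$ be the critical orbit of Theorem~\ref{t:gate}, and let $\tau_\cO$
be the hitting time of its $r$-neighbourhood. As $\sigma\to0$,
\[
\sigma^2\log\tau_+\to2V(\cO)+\frac N2\quad\text{in probability},
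\qquad \mathbb P\{\tau_\cO<\tau_+\}\to1 .
\]
For odd $N$, this holds with $\cO=GA$ for every $0<\gamma<\gamma_1$.
\end{cor}

\section{Sign Changes}\label{s:sign}

Products and powers of vectors are taken coordinatewise. We write
\[
F(x)=\nabla V(x)=x^3+Lx,\qquad
(Lx)_n=(\gamma-1)x_n-\tfrac\gamma2(x_{n+1}+x_{n-1}).
\]
For $q\in\R^\Lambda$ let $L_q=L+\operatorname{diag}(q)$, with eigenvalues
$\mu_0(q)\le\mu_1(q)\le\cdots$. Thus $\nu_j(x)=\mu_j(3x^2)$, and
\begin{equation}\label{mu0}
\mu_0(0)=-1,\qquad \mu_1(0)=\mu_2(0)=\gamma/\gamma_1-1<0 .
\end{equation}
If $x$ and $y$ are stationary, then
\begin{equation}\label{diff}
L_{x^2}\,x=0,\qquad L_{x^2+xy+y^2}\,(x-y)=0 .
\end{equation}

We write $x\le y$ for the coordinatewise order, and $x\ll y$ if all
inequalities are strict. The flow $\varphi_t$ of $\dot x=-F(x)$ is
cooperative and irreducible, so that $x\le y$ and $x\ne y$ imply
$\varphi_tx\ll\varphi_ty$ for $t>0$; see~\cite{Smith}. Comparison with
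constants shows that every nonzero $x\ge0$ flows to $I^+$, and that all
stationary points lie between $I^-$ and $I^+$.

The first lemma is the classical oscillation theorem for periodic Jacobi
matrices.

\begin{lemma}\label{l:sturm}
At each zero of an eigenvector of $L_q$, the two neighbouring coordinates
are nonzero and have opposite signs. Hence all nearby vectors have the same
number of sign changes. This number is $0$ for $\mu_0(q)$, is $2$ for
$\mu_1(q)$ and $\mu_2(q)$, and is at least $4$ otherwise. In particular
$\mu_0<\mu_1$, and $\mu_2<\mu_3$ if $N\ge4$.
\end{lemma}

\begin{proof}
The first claim follows from the three-term recurrence. The number of sign
changes is therefore constant on each projectivised eigenspace. By
compactness of the sphere, the number attached to $\mu_j(q)$ is locally
constant in $q$. It can thus be computed at $q=0$, where the eigenvectors are
trigonometric.
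\end{proof}

In particular, distinct stationary points with $x\le y$ satisfy $x\ll y$.

The sites not fixed by a mirror $S$ form two \emph{half-rings}, exchanged by
$S$. If $Sq=q$, then $L_q$ acts on the $S$-odd vectors as a tridiagonal
matrix on a half-ring, with negative entries next to the diagonal. Its lowest
odd eigenvector thus has a strict sign on each half-ring. By
Lemma~\ref{l:sturm}, an odd eigenvector has this property if and only if it
has two sign changes.

\begin{lemma}\label{l:hess}
Every droplet $x$ satisfies $\nu_2(x)>0$, so the kernel of its Hessian has
dimension at most one. If $Sx=x$ for a mirror $S$, then the second eigenvalue
of the Hessian on $S$-even vectors is positive.
\end{lemma}

\begin{proof}
By~\eqref{diff}, $0\in\{\mu_1(x^2),\mu_2(x^2)\}$, so $L_{x^2}$ has at most
two negative eigenvalues. If $Sx=x$, the span of its first three
eigenvectors contains the even null vector $x$ and the lowest odd
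eigenvector. Thus $L_{x^2}$ has at most one negative eigenvalue on even
vectors.

If either assertion failed, there would be $w\neq0$, orthogonal to the
negative eigenspaces of $L_{x^2}$, with
$\langle w,L_{x^2}w\rangle+2\sum_n x_n^2w_n^2\le0$. Hence $L_{x^2}w=0$ and
$xw=0$. Neither $x$ nor $w$ has adjacent zeros, and $x$ has at most two
zeros. So $N=4$, and the zeros of $x$ and $w$ alternate. The equation for $w$
at a zero of $x$ now gives $\gamma=1=\gamma_1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:D}
The point $D_c$ exists, is unique, is analytic in $\gamma$, and tends to
$\sign s_c$ as $\gamma\to0$. Moreover,
\begin{equation}\label{act}
T_jD_c=D_{2j-c},\qquad S_jD_c=D_{2j+N-c}.
\end{equation}
\end{lemma}

\begin{proof}
Identify the fixed space of $T_c$ with $\R^\Omega$, where $\Omega$ is the
half-ring $\{s_c>0\}$. The flow is cooperative on $\R^\Omega$. With
$\epsilon=\sqrt{1-\gamma/\gamma_1}$ we have
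$F(\epsilon s_c)=\epsilon^3(s_c^3-s_c)\le0$ on $\Omega$. So the trajectory of
$\epsilon s_c$ is nondecreasing on $\Omega$, and converges to a stationary
point $D_c$ with $D_c\ge\epsilon s_c$ there. This bound also gives the limit
as $\gamma\to0$.

Uniqueness follows from the usual scaling argument for sublinear equations.
Let $u,v$ be solutions, positive on $\Omega$, and suppose that
$t=\max_\Omega u_n/v_n>1$. At a maximising site,
\begin{equation}\label{scale}
0\ge\bigl(L(tv-u)\bigr)_n=u_n^3-tv_n^3=(t^3-t)v_n^3>0,
\end{equation}
which is absurd. Uniqueness implies~\eqref{act}. Finally, on $\R^\Omega$ the
matrix $L_{D_c^2}$ has a positive null vector, so $L_{3D_c^2}$ is positive
definite there. The implicit function theorem gives analyticity.
\end{proof}

\section{Complex Stationary Points}\label{s:count}

We now regard $F$ as a polynomial map of $\C^\Lambda$. For any $\gamma\in\C$
its zeros satisfy $\max_n|x_n|^2\le1+2|\gamma|$. They form a compact
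algebraic set, which is therefore finite. Call $\gamma$ \emph{regular} if all
complex zeros are nondegenerate. The other values of $\gamma$ form a
constructible subset of $\C$ that avoids a neighbourhood of $0$. So there are
only finitely many of them.

\subsection{The Counting Argument}

A \emph{complex droplet} is a zero $x=u+iv$ of $F$ whose real part $u$ has
exactly two sign changes. Let $X(\gamma)$ be the set of complex droplets. Its
real elements are the droplets. The real part of the equation $F(x)=0$ reads
\begin{equation}\label{real}
L_{u^2-3v^2}\,u=0,
\end{equation}
so Lemma~\ref{l:sturm} applies to $u$. In particular, $\{u>0\}$ is a proper
nonempty arc, which no nontrivial rotation preserves. Therefore
\begin{equation}\label{onemirror}
\text{the real part of a complex droplet is fixed by at most one mirror.}
\end{equation}

\begin{lemma}\label{l:clopen}
The set $\{(\gamma,x):x\in X(\gamma)\}$ is open and closed in the zero set of
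$F$ in $(0,\gamma_1)\times\C^\Lambda$.
\end{lemma}

\begin{proof}
By~\eqref{real} and Lemma~\ref{l:sturm}, we only need to exclude that complex
droplets $u_k+iv_k$ converge to a point $iv$. In that case a subsequence of
$u_k/\|u_k\|$ converges to a null vector of $L_{-3v^2}$ with two sign
changes. But $\mu_2(-3v^2)\le\mu_2(0)<0$ by~\eqref{mu0}.
\end{proof}

Let $E\subset\C^\Lambda$ be a real-linear subspace that $F$ maps into itself
for all real $\gamma$. Let $d(E)$ be the sum of the local Brouwer degrees of
$F|_E$ at the points of $X(\gamma)\cap E$. By Lemma~\ref{l:clopen}, the bound
on the zeros and homotopy invariance, \emph{$d(E)$ does not depend on
$\gamma\in(0,\gamma_1)$}. We also use two standard facts on isolated zeros;
see~\cite{Lloyd} for degree theory.
\begin{enumerate}
\item[(D1)] The local degree of a holomorphic map, called the multiplicity,
is at least $1$. It equals $1$ only at a nondegenerate zero.
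\item[(D2)] If the derivative of a real map has a kernel of dimension at most
one, then the local degree is $-1$, $0$ or $1$. This follows by
Lyapunov--Schmidt reduction to one variable.
\end{enumerate}
For each of the $N$ mirrors $S$, the map $F$ preserves the two spaces
\[
E_S=\{x\in\C^\Lambda:Sx=x\},\qquad E'_S=\{x\in\C^\Lambda:Sx=\bar x\}.
\]
Since $\C^\Lambda=E'_S\oplus iE'_S$, the real determinant of $DF(x)$ on
$E'_S$, for $x\in E'_S$, equals the complex determinant $\det DF(x)$.

\begin{prop}\label{p:count}
Let $\gamma$ be regular. Every droplet of even index is mirror-symmetric. For
every nonreal $x\in X(\gamma)$ there is a mirror $S$ such that either
$x\in E_S$, or $x\in E'_S$ and $\det DF(x)>0$.
\end{prop}

\begin{proof}
The integer
\[
\Phi=d(\C^\Lambda)+d(\R^\Lambda)-\sum_S\bigl[d(E_S)+d(E'_S)\bigr]
\]
is independent of $\gamma$. Write $\varepsilon=\sign\det DF(x)$ whenever this
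determinant is real. Points of $E_S\cup E'_S$ have an $S$-invariant real
part, and $E_S\cap E'_S$ consists of the real points fixed by $S$.
By~\eqref{onemirror}, a point $x\in X(\gamma)$ contributes to $\Phi$ as
follows.
\begin{center}
\begin{tabular}{|l|c|}
\hline
Type of $x$ & Contribution\\
\hline
real and mirror-symmetric & $0$\\
real and not mirror-symmetric & $1+\varepsilon$\\
nonreal, in some $E_S$ & $0$\\
nonreal, in some $E'_S$ & $1-\varepsilon$\\
nonreal, in no $E_S$ or $E'_S$ & $1$\\
\hline
\end{tabular}
\end{center}
All contributions are nonnegative. For small $\gamma$, all zeros are real and
all droplets of even index are mirror-symmetric (Lemma~\ref{l:words}). Hence
$\Phi=0$, and every contribution vanishes at every regular $\gamma$.
\end{proof}

\subsection{Consequences for Real Stationary Points}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $x$ be a droplet without mirror symmetry, and let $m$ be its
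multiplicity. At a nearby regular coupling, it splits into $m$ complex
droplets whose real parts have no mirror symmetry. By
Proposition~\ref{p:count} they are real and have odd index. By
Lemma~\ref{l:hess} this index is $1$. The real local degree at $x$ is thus
$-m$, and (D2) gives $m=1$. So $x$ is nondegenerate and has index $1$.
\end{proof}

For odd $N$, the point $A$ has exactly one zero, and the only mirror fixing
that site maps $A$ to $-A$. Hence \emph{$A$ is a $1$-saddle for all
$\gamma\in(0,\gamma_1)$}. This is the first half of
Theorem~\ref{t:global}(a).

\begin{proof}[Proof of Theorem~\ref{t:local}]
Take $\gamma$ so close to $\gamma_1$ that it is regular and $O$ is a
$3$-saddle. Since $L_{x^2}\ge L$, a stationary point $x$ then has at most two
sign changes. So it is $O$, $I^\pm$ or a droplet. As
$\gamma\nearrow\gamma_1$, all droplets tend to $O$, because the only
stationary points at $\gamma_1$ are $O$ and $I^\pm$. They therefore have
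$\nu_0<0$, and index $1$ or $2$. The degree of $F$ on a large real ball is
$1$, whence $2-|\cS_1|+|\cS_2|-1=1$. Thus
\[
|\cS_2|=|\cS_1|\ge|GA|=2N .
\]
On the $S_0$-even vectors, the kernel of $L$ at $\gamma_1$ is spanned by
$\cos(2\pi n/N)$. The reduced equation for the amplitude $\rho$ of this mode
is $(\gamma/\gamma_1-1)\rho+\frac34\rho^3+O(\rho^5)=0$. This pitchfork
produces exactly two nonzero solutions $\pm B$, of the stated form. All
mirrors are conjugate for odd $N$, so by~\eqref{onemirror} the
mirror-symmetric droplets are the $2N$ points of $GB$.
Theorem~\ref{t:sym} gives $\cS_2\subset GB$. Hence $\cS_2=GB$ and
$\cS_1=GA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}(b)]
Let $E=\{x\in\C^\Lambda:x_{n+N/2}=-x_n\ \forall n\}$. Lemma~\ref{l:words}
gives $d(E)\le2N$, and $E$ contains the $2N$ droplets $D_c$. By (D1), it
contains no other complex droplet, and the Hessian at $D_c$ is invertible on
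$E$, for every $\gamma$.

This Hessian commutes with the shift by $N/2$. For a vector of period $N/2$,
the number of sign changes is a multiple of four. So the eigenspace of
$\nu_1(D_c)$ lies in $E$, and $\nu_1(D_c)$ never vanishes. Letting
$\gamma\to0$ shows that $\nu_1(A)>0>\nu_1(B)$. Lemma~\ref{l:hess} completes
the proof.
\end{proof}

\section{Ordered Configurations}\label{s:order}

\subsection{The Chain of Minima and Saddles}

Consider the cone
\[
\cK=\{x\in\R^\Lambda:\ x_0\ge x_1\ge x_{-1}\ge x_2\ge x_{-2}\ge\cdots\},
\]
where each site is listed once. The inequalities say that, for $j=0,1$, the
vector $x-S_jx$ is nonnegative on a prescribed half-ring of $S_j$. Along a
trajectory, $w=x-S_jx$ solves
\begin{equation}\label{lin}
\dot w=-L_qw,\qquad q=x^2+x\,S_jx+(S_jx)^2 ,
\end{equation}
which is cooperative on that half-ring. So $\cK$ and its interior $\cK^\circ$
are forward invariant.

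For stationary $x\in\cK$, the vector $x-S_jx$ is either zero or strictly
positive on the half-ring. If such a point is mirror-symmetric, it has two
equal coordinates, and is therefore fixed by $S_0$ or $S_1$. Vectors in $\cK$
have at most two sign changes, so its stationary points are $O$, $I^\pm$ and
droplets. The construction in Lemma~\ref{l:D} shows that
\[
D_c\in\cK\qquad\text{if }N/2\le c\le N/2+1,
\]
since then $s_c\in\cK$. From now on we choose $A$, and $B$ for even $N$, in
this way.

Let $e$ be stationary with $\nu_0(e)<0$, and let $\psi\gg0$ be the
corresponding eigenvector. For small $\epsilon>0$, the trajectory of
$e+\epsilon\psi$ increases to the least stationary point strictly above $e$,
which we denote by $e^+$. Define $e^-$ in the same way. We have
$\nu_0(e^+)\ge0$, since otherwise a decreasing trajectory starting just below
$e^+$ would lie above this increasing one. Likewise $\nu_0(e^-)\ge0$. Any
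mirror fixing $e$ fixes $\psi$ and $e^\pm$. Consequently $e\in\cK$ implies
$e\pm\epsilon\psi\in\cK$, and so $e^\pm\in\cK$. If $e$ is a $1$-saddle, the
two branches of its unstable manifold are tangent to $\pm\psi$, and converge
to $e^\pm$.

The next proof uses invariant hypersurfaces of monotone flows, a tool due to
Hirsch and Tak\'a\v c~\cite{Hirsch,Takac}.

\begin{prop}\label{p:chain}
Let $\gamma$ be regular. The local minima $m_i$ and the $1$-saddles $z_i$ in
$\cK$ form a chain
\[
I^-=m_0\ll z_1\ll m_1\ll\dots\ll z_k\ll m_k=I^+,
\qquad z_i^-=m_{i-1},\quad z_i^+=m_i .
\]
For each $i$, every transition path in $\cK$ meets the closure of the stable
manifold of $z_i$.
\end{prop}

\begin{proof}
\emph{Step 1: no trajectory in $\cK^\circ$ converges to a point $e$ of index
at least $2$.} Such a point is $O$ or a droplet of index $2$. By
Theorem~\ref{t:sym}, it is fixed by $S_j$ for some $j\in\{0,1\}$.
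By~\eqref{mu0} or Lemma~\ref{l:hess}, the lowest $S_j$-odd eigenvalue $\nu$
of its Hessian is negative. Let $\chi$ be the corresponding eigenvector,
chosen with the same signs as $w=x-S_jx$. If $x(t)\to e$, then~\eqref{lin}
gives
\[
\frac d{dt}\langle\chi,w\rangle\ge\bigl(|\nu|-o(1)\bigr)\langle\chi,w\rangle,
\qquad \langle\chi,w\rangle>0 .
\]
This contradicts $w\to0$.

\emph{Step 2: a separating hypersurface.} Since $\cS$ is finite, the
trajectory of any $x$ has a limit $\omega(x)$. For a local minimum
$m\in\cK\setminus\{I^-\}$, put
\[
U=\{x:\omega(x)\ge m\},\qquad \Sigma_m=\partial U .
\]
If $x\in U$ and $y\ge x$, then $y\in U$. The set $U$ is open, because
$m-\epsilon\one$ is attracted by $m$ for small $\epsilon$. It contains all
positive vectors and no negative ones. Hence
$\theta(x)=\inf\{t:x+t\one\in U\}$ is finite and Lipschitz, and
$\Sigma_m=\{\theta=0\}$. The projection $x\mapsto x+\theta(x)\one$ preserves
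$\cK$ and $\cK^\circ$. So $\Sigma_m\cap\cK^\circ$ is connected, and is dense
in $\Sigma_m\cap\cK$. Moreover, $\Sigma_m$ is closed and forward invariant,
and contains no local minimum.

Let $z\in\Sigma_m$ be a $1$-saddle. Its local stable manifold is a
hypersurface transversal to $\one$ and disjoint from $U$. Points slightly
above this hypersurface leave along the upper unstable branch. They
eventually lie strictly above $z$, and thus belong to $U$. Hence $\Sigma_m$
coincides near $z$ with the local stable manifold, and the points of
$\Sigma_m$ converging to $z$ form a relatively open set.

By Step~1, these disjoint open sets cover $\Sigma_m\cap\cK^\circ$. By
connectedness and density, $\Sigma_m\cap\cK$ contains exactly one $1$-saddle
$z(m)$, and lies in the closure of its stable manifold. Every transition path
in $\cK$ meets $\Sigma_m\cap\cK$.

\emph{Step 3: the chain.} Points of $\Sigma_m\cap\cK^\circ$ near
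$m+\theta(m)\one$ lie below $m$, so $z(m)\ll m$. Thus $z(m)^+\le m$, and
$z(m)^+\in U$ forces $z(m)^+=m$. Conversely, a $1$-saddle $z\in\cK$ belongs
to $\Sigma_{z^+}$, so that $z=z(z^+)$.

Starting from $I^+$ and iterating $m\mapsto z(m)^-$, we obtain a chain ending
at $I^-$. The closures of the unstable manifolds of its saddles form an
invariant transition path $\Gamma$. For any $m$ as in Step~2, the path
$\Gamma$ meets $\Sigma_m$. The trajectory of an intersection point converges
to a vertex of $\Gamma$ in $\Sigma_m$, which can only be $z(m)$. Hence $z(m)$
and $m=z(m)^+$ belong to the chain.
\end{proof}

\subsection{Continuation of the 2-Saddles}

\begin{proof}[End of the proof of Theorem~\ref{t:global}(a)]
Near $\gamma_1$, the point $B$ of Theorem~\ref{t:local} lies in $\cK$. The
vector $B-A$ takes both signs, since it is a null vector of some $L_q$ with
$q$ small, for which $\mu_0(q)<0$.

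Let $(\gamma_0,\gamma_1)$ be the maximal interval on which $B$ continues as a
$2$-saddle. Suppose that $\gamma_0>0$, and let $b$ be an accumulation point
of $B$ as $\gamma\searrow\gamma_0$. By Lemma~\ref{l:clopen}, the points $B$
and $b$ are droplets, and they are fixed by $S_0$. The vectors $B-A$ and
$B-S_1B$ do not vanish, even in the limit, by the asymmetry of $A$
and~\eqref{onemirror}. By~\eqref{diff} they keep their numbers of sign
changes. Thus $b-A$ takes both signs, and $b$ satisfies the $S_1$-inequalities
of $\cK$ strictly.

We have $\nu_0(b)<\nu_1(b)\le0$. By Lemma~\ref{l:hess}, $DF(b)$ is invertible
on $E_{S_0}$. So for $\gamma$ slightly above $\gamma_0$, the only zero in
$E_{S_0}$ near $b$ is $B$. Take such a regular $\gamma$, and let $x\ne B$ be
a complex zero near $b$. Its real part is fixed by no mirror other than
$S_0$.

Suppose that $x$ is real. It is then a $1$-saddle, by Theorem~\ref{t:sym}.
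The vector $x-S_0x$ is an odd null vector of some $L_q$ with $q$ close to
$3b^2$. Since $\mu_2(q)>0$, it has two sign changes, and so $x$ or $S_0x$
lies in $\cK$. Being close to $b$, this point is not comparable with $A$,
contrary to Proposition~\ref{p:chain}.

Hence $x$ is nonreal, and Proposition~\ref{p:count} gives $x\in E'_{S_0}$ and
$\det DF(x)>0$. The same is true of $B$. The local degree at $b$ in
$E'_{S_0}$ therefore equals the multiplicity of $b$. By (D1) and (D2), $b$ is
nondegenerate. It is a $2$-saddle, which contradicts the choice of
$\gamma_0$.
\end{proof}

\section{Optimal Transition Paths}\label{s:path}

\subsection{Lower Bound}

Let $x^*$ be the point of $\cK$ obtained by permuting the coordinates of $x$.
It depends continuously on $x$. The following rearrangement inequality is of
a classical type, cf.~\cite[Chapter~X]{HLP}. We include a proof because we
need the case of equality.

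\begin{lemma}\label{l:sort}
We have $V(x^*)\le V(x)$. If equality holds and $x^*$ is a droplet, then
$x\in Gx^*$.
\end{lemma}

\begin{proof}
Consider $\min x<s<t<\max x$, with $s$ and $t$ not among the coordinates. Let
$\beta(s,t)$ be the number of bonds joining a value below $s$ to a value
above $t$. Then
\[
\sum_n(x_{n+1}-x_n)^2=2\iint_{s<t}\beta(s,t)\,ds\,dt .
\]
Let $j$ be the number of sites with value in $(s,t)$. Each of the two arcs
from a minimum of $x$ to a maximum contains such a site or such a bond. So
$\beta\ge\max(2-j,0)$, and equality holds for $x^*$. This proves the
inequality.

If $V(x)=V(x^*)$, the case $j=0$ shows that the superlevel sets of $x$ are
arcs. The case $j\ge2$ shows that no bond skips the values of two other
sites. Now build these arcs by adding the values in decreasing order. If all
values are distinct, they must be added alternately at the two ends.
Otherwise, the droplet $x^*$ is fixed by exactly one of $S_0$ and $S_1$. Each
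nonextreme value then occurs twice, and one copy must go to each end. In both
cases $x$ is a rotation or reflection of $x^*$.
\end{proof}

\begin{prop}\label{p:lower}
Let $z\in\cK$ be a $1$-saddle. If $\gamma$ is regular, or if $N$ is odd and
$z=A$, then $Gz$ satisfies {\rm(C2)}.
\end{prop}

\begin{proof}
In both cases there are regular couplings $\gamma'$, equal or arbitrarily
close to $\gamma$, with $1$-saddles $z'\in\cK$ tending to $z$. Fix $r>0$. By
Lemma~\ref{l:sort} and compactness, there is $\epsilon>0$ such that
\[
\|x^*-z\|\le\epsilon\ \text{ and }\ V(x)\le V(z)+\epsilon
\quad\Longrightarrow\quad \operatorname{dist}(x,Gz)<r .
\]
After decreasing $\epsilon$, we have $\|\nabla V_{\gamma'}\|\ge\kappa>0$ on
the shell $\epsilon/2\le\|y-z\|\le\epsilon$, for all $\gamma'$ near $\gamma$.
A trajectory crossing this shell loses at least $\kappa\epsilon/2$ in
potential. So $V_{\gamma'}\ge V_{\gamma'}(z')+\kappa\epsilon/2$ at those
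points of the closure of the stable manifold of $z'$ that are at distance
more than $\epsilon$ from $z$.

Put $\eta=\min(\epsilon,\kappa\epsilon/4)$, and let $x(\cdot)$ be a
transition path on which $V<V(z)+\eta$. For $\gamma'$ close enough to
$\gamma$, we have $V_{\gamma'}<V_{\gamma'}(z')+\kappa\epsilon/2$ on
$x(\cdot)^*$. By Proposition~\ref{p:chain}, the path $x(\cdot)^*$ comes
within distance $\epsilon$ of $z$. At that time
$\operatorname{dist}(x,Gz)<r$.
\end{proof}

\subsection{Upper Bound}

Let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.
Checking each bond gives the inequality
\begin{equation}\label{sub}
V(x\vee y)+V(x\wedge y)\le V(x)+V(y),
\end{equation}
familiar from Aubry--Mather theory~\cite{Bangert}. Define
$P_cx=x\vee T_cx$, a variant of polarisation~\cite{BS}. Since
$x\wedge T_cx=T_cP_cx$, we have
\[
V(P_cx)\le V(x).
\]
These maps allow us to extend a short path through the half-filled
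configurations to a full transition path.

\begin{lemma}\label{l:fold}
Let $a\in\Z$ and $s\in\{-1,1\}$. Let $Y\subset\{V\le h\}$ be connected, and
assume the following.
\begin{enumerate}
\item[(i)] The set $Y$ contains points $y^-\le D_{a-s}\wedge D_a$ and
$y^+\ge D_a\vee D_{a+s}$, with $V(y^+)<h$.
\item[(ii)] Every $z\in Y$ with $V(z)=h$ is stationary, and has the same
signs as $D_a$ or as $D_{a-s}$.
\end{enumerate}
Then $y^+$ and $I^+$ lie in the same component of $\{V<h\}$.
\end{lemma}

\begin{proof}
Let $Z$ be the component containing $y^+$. It is forward invariant. Call $c$
\emph{admissible} if $Z$ contains a point $x\ge D_c$. Such a point satisfies
$T_cx\le D_c\le x$, so it is fixed by $P_c$. Since $P_c$ is continuous and
does not increase $V$, we get $P_cZ\subset Z$.

We claim that $a+sk$ is admissible for $0\le k\le N-1$. For $k=0,1$ this
follows from (i). Suppose that $c=a+sk$ is admissible, with $1\le k\le N-2$.
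Then $c$ is congruent to neither $a$ nor $a-s$ modulo $N$. For $z$ as in
(ii), formula~\eqref{act} shows that $\sign T_cz$ is a rotation of $\sign z$,
different from $\sign z$. These two sign vectors have the same sum, so $z$
and $T_cz$ are not comparable. Thus $P_cz-z$ is nonnegative and nonzero, and
has a vanishing coordinate. It follows that $P_cz$ is not stationary.

The connected set $\varphi_1(P_cY)$ therefore lies in $\{V<h\}$. It contains
$\varphi_1(P_cy^+)\in Z$, so it lies in $Z$. By~\eqref{act},
\[
P_cy^-\ge T_cy^-\ge D_{a+2sk}\vee D_{a+s(2k+1)} ,
\]
and $\varphi_1(P_cy^-)$ satisfies the same final lower bound. So the claim
for $k$ implies the claim for $2k$ and $2k+1$. It follows for all
$k\le N-1$.

Now $Z$ is invariant under all $N$ maps $P_c$. None of them decreases any
coordinate, and $P_{2n}$ replaces $x_n$ by $|x_n|$. Applying them all to
$y^+$ produces a nonzero nonnegative point of $Z$. This point flows to $I^+$.
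\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gate}(a)]
Here $A=D_a$ with $a=(N+1)/2$. The point $A^+\in\cK$ satisfies
$\nu_0(A^+)\ge0$. By Theorem~\ref{t:sym} it is constant or a mirror-symmetric
droplet, so it is fixed by $S_j$ for some $j\in\{0,1\}$. With $s=2j-1$,
formula~\eqref{act} gives
\[
A^+\ge S_jA=D_{a+s},\qquad A^-=T_aA^+\le D_{a-s}.
\]
Let $Y$ be the closure of the unstable manifold of $A$. Lemma~\ref{l:fold}
applies with $y^\pm=A^\pm$ and $h=V(A)$, and yields a path from $A^+$ to
$I^+$ in $\{V<h\}$. This path, its image under $T_a$, and $Y$ together give
(C1). Proposition~\ref{p:lower} gives (C2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gate}(b)]
Excluding finitely many couplings, we may assume that $\gamma$ is regular and
that droplets with equal potential lie in the same orbit
(Lemma~\ref{l:values}). Write $B=D_a$ and $A=D_{a-s}$ for the representatives
in $\cK$. The points $B^\pm$ are local minima in $\cK$, and $\nu_1(A)>0$. So
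all three belong to the chain of Proposition~\ref{p:chain}. The coordinates
of $A$ and of $B$ have sum zero, whence $B^-\ll A\ll B^+$. The mirror fixing
$B$ fixes $B^+$ and maps $A$ to $D_{a+s}$. Thus $B^+\ge D_{a+s}$.

Let $Y$ be the part of the path $\Gamma$ between $B^-$ and $B^+$, and let
$h=\max_YV$. This maximum is attained only at $1$-saddles $z\in\cK$ with
$B^-\ll z\ll B^+$. They all lie in one orbit $\cO$.

Suppose that such a $z$ has more than $N/2$ nonnegative coordinates. As
$z,B\in\cK$, we then have $z\ge0$ on the $N/2+1$ sites where $B\ge0$. By
Lemma~\ref{l:sturm}, $z>0$ where $B>0$. We apply the argument~\eqref{scale}
to $(u,v)=(B,z)$ on the arc $\{B>0\}$, and to $(u,v)=(-z,-B)$ on the arc
$\{B<0\}$. It is valid in both cases, because $v>0$ on the arc and
$u\le0\le v$ at the two adjacent sites. We obtain $z\ge B$, and hence
$z\ge B^+$, a contradiction. In the same way, $z$ has at most $N/2$
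nonpositive coordinates. So it has the same signs as $A$.

Lemma~\ref{l:fold} now applies with $y^\pm=B^\pm$. Since $T_aB^+=B^-$, we
obtain (C1) for $\cO$ as before. Proposition~\ref{p:lower} gives (C2).
\end{proof}

\appendix
\section{Small Coupling}\label{s:small}

For small $\gamma$, the complex zeros of $F$ are the $3^N$ continuations
$x(w)$ of the words $w\in\{-1,0,1\}^\Lambda$, as in the anti-integrable limit
of~\cite{MS}. By uniqueness of the continuation, $x(w)$ is real and has the
symmetries of $w$. Its index is the number of zeros of $w$. We write $+^k$
and $-^k$ for blocks of $k$ equal nonzero letters.

\begin{lemma}\label{l:words}
For small $\gamma>0$, if $x(w)$ is a droplet, then up to $G$ the word $w$ is
one of
\[
{+}^k{-}^l,\qquad 0\,{+}^k{-}^l,\qquad 0\,{+}^k\,0\,{-}^l,\qquad
0\,{+}^{N-1},\qquad 0\,0\,{+}^{N-2},
\]
with $k,l\ge1$. In particular, droplets of even index are mirror-symmetric.
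\end{lemma}

\begin{proof}
By Lemma~\ref{l:hess}, $w$ has at most two zeros. The equation
\[
(\gamma-1+x_n^2)\,x_n=\tfrac\gamma2(x_{n-1}+x_{n+1})
\]
shows that if $w_n=0$ and $w_{n-1}+w_{n+1}\ne0$, then $x_n$ has the sign
opposite to this sum. So a single zero between equal letters produces two
sign changes, and a single zero between opposite letters produces one. Two
adjacent zeros produce two sign changes between equal letters, and three
between opposite letters. The list follows.
\end{proof}

\begin{lemma}\label{l:values}
For all but finitely many $\gamma\in(0,\gamma_1)$, any two droplets with
equal potential lie in the same orbit of $G$.
\end{lemma}

\begin{proof}
First let $\gamma>0$ be small. If $w$ has $p$ zeros, then
\[
V(x(w))=\frac{p-N}4+\frac\gamma4\,Q+O(\gamma^2),\qquad
Q=\sum_n(w_{n+1}-w_n)^2 .
\]
For the five families of Lemma~\ref{l:words}, the pair $(p,Q)$ equals
$(0,8)$, $(1,6)$, $(2,4)$, $(1,2)$ and $(2,2)$. This separates the families.

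In each of the first three families, let $f(k)$ be the potential for block
lengths $k$ and $l=N-p-k$. The words with lengths $(k,l)$ and $(l,k)$ are
equivalent under $G$. It therefore suffices to show that $f$ is strictly
concave.

Let $w$ have lengths $k,l\ge2$, and let $w'$ be its shift by one site. The
words $w\vee w'$ and $w\wedge w'$ belong to the same family, with $k$
replaced by $k+1$ and $k-1$. The zeros of $w$ and $w'$ are at distinct sites.
Each of them is a zero of exactly one of the two new words, and these have no
other zeros. Denote the four stationary points by $x$, $x'$, $x^\vee$ and
$x^\wedge$. In the cube of half-width $1/4$ around a word, $V$ is strictly
concave in the coordinates at its zeros, and strictly convex in the remaining
ones.

Define $y$ by replacing the coordinate of $x$ at each zero of $w$ by that of
$x^\vee$ or $x^\wedge$, according to which new word vanishes there. Define
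$y'$ from $x'$ in the same way. Then $y\vee y'$ agrees with $x^\vee$ at the
zeros of $w\vee w'$, and similarly for $\wedge$. Convexity,
inequality~\eqref{sub} and concavity give, in this order,
\[
V(x^\vee)+V(x^\wedge)\le V(y\vee y')+V(y\wedge y')\le V(y)+V(y')
\le V(x)+V(x').
\]
Equality would force $x^\vee=x\vee x'$. Then $x^\vee-x$ would be nonnegative
and nonzero with a vanishing coordinate, contrary to Lemma~\ref{l:sturm}.
Hence $f(k+1)+f(k-1)<2f(k)$, which settles the case of small $\gamma$.

For regular $\gamma\in(0,\gamma_1)$, now set
\[
\Delta(\gamma)=\prod_{x,y\in X(\gamma),\ y\notin Gx}\bigl(V(x)-V(y)\bigr).
\]
Fix $\gamma_0\in(0,\gamma_1)$. By Lemma~\ref{l:clopen}, for real $\gamma$
near $\gamma_0$, the set $X(\gamma)$ consists of all zeros near
$X(\gamma_0)$. This description extends $\Delta$ to a bounded single-valued
holomorphic function on a punctured complex disc around $\gamma_0$. So
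$\Delta$ extends analytically to $(0,\gamma_1)$. It does not vanish for small
$\gamma$, so its zeros are isolated. The couplings at which the lemma fails
are zeros of $\Delta$ or are not regular. They thus form a discrete
semialgebraic subset of $\R$, which is finite.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bangert} V.~Bangert, Mather sets for twist maps and geodesics on
tori, \emph{Dynamics Reported} 1 (1988), 1--56.

\bibitem{BBM} F.~Barret, A.~Bovier and S.~M\'el\'eard, Uniform estimates for
metastable transition times in a coupled bistable system, \emph{Electron. J.
Probab.} 15 (2010), 323--345.

\bibitem{BFG1} N.~Berglund, B.~Fernandez and B.~Gentz, Metastability in
interacting nonlinear stochastic differential equations I: From weak coupling
to synchronisation, \emph{Nonlinearity} 20 (2007), 2551--2581;
arXiv:math/0611647.

\bibitem{BFG2} N.~Berglund, B.~Fernandez and B.~Gentz, Metastability in
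interacting nonlinear stochastic differential equations II: Large-$N$
behaviour, \emph{Nonlinearity} 20 (2007), 2583--2614; arXiv:math/0611648.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin, An approach to symmetrization via
polarization, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{CMS} M.~Cicalese, N.~P.~Melillo and F.~Solombrino, Metastable layer
motion and pinning for the spatially discrete Allen--Cahn equation,
arXiv:2612.42977.

\bibitem{DL} G.~Di~Ges\`u and D.~Le~Peutrec, Small noise spectral gap
asymptotics for a large system of nonlinear diffusions, \emph{J. Spectr.
Theory} 7 (2017), no.~4.

\bibitem{FW} M.~I.~Freidlin and A.~D.~Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 2nd ed., Springer, 1998.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya,
\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{Hirsch} M.~W.~Hirsch, Systems of differential equations which are
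competitive or cooperative III: Competing species, \emph{Nonlinearity} 1
(1988), 51--71.

\bibitem{HMSS} H.~J.~Hupkes, L.~Morelli, P.~Stehl\'ik and
V.~\v{S}v\'igler, Counting and ordering periodic stationary solutions of
lattice Nagumo equations, arXiv:1905.06107.

\bibitem{Lloyd} N.~G.~Lloyd, \emph{Degree Theory}, Cambridge University
Press, 1978.

\bibitem{MS} R.~S.~MacKay and J.-A.~Sepulchre, Multistability in networks of
weakly coupled bistable units, \emph{Physica D} 82 (1995), 243--254.

\bibitem{Smith} H.~L.~Smith, \emph{Monotone Dynamical Systems}, American
Mathematical Society, 1995.

\bibitem{Takac} P.~Tak\'a\v c, Convergence to equilibrium on invariant
$d$-hypersurfaces for strongly increasing discrete-time semigroups,
\emph{J. Math. Anal. Appl.} 148 (1990), 223--244.

\end{thebibliography}

\end{document}
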